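\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Finsler billiards]{A uniform bound on the number of collisions \\ in Finsler billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of collisions in non-degenerate semi-dispersing billiards on Finsler manifolds. The Riemannian case is a theorem of Burago, Ferleger and Kononenko. We also characterize the smooth strictly convex norms on $\R^d$, $d\geq 3$, for which such a bound holds.
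\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let a point move with unit speed in a normed space and reflect from convex sets $W_1,\dots,W_m$, called walls. Write $W_I=\bigcap_{i\in I}W_i$. Following \cite{BFK98}, we call the billiard non-degenerate with constant $C\geq 1$ if
\begin{align}\label{nondeg}
\dist(x,W_I)\leq C\max_{i\in I}\dist(x,W_i)
\end{align}
for every non-empty $I$ and every point $x$ of the table. The condition says that the walls have a common point and that they do not meet at small angles. For the Euclidean norm, the number of collisions is then bounded in terms of $C$ and $m$, by \cite{BFK98}. We will determine the norms for which this remains true.

\begin{theorem}\label{th:norm}
Consider a strictly convex $C^1$ norm on $\R^d$, $d\geq3$, not necessarily symmetric. Let $S$ be its unit sphere and let $P$ be its gradient. The following are equivalent.

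(i) There is $\kappa\in(0,1]$ such that for all $v,w\in S$,
\begin{align}\label{round}
(P(v)-P(w))\cdot(v-w)\geq \kappa\,|P(v)-P(w)|\,|v-w|.
\end{align}

(ii) There are $K$ and $a$, depending only on the norm, such that in a billiard with $m$ convex walls satisfying \eqref{nondeg} no trajectory has more than $(KC^a)^m$ collisions.

(iii) There is a common bound for the number of collisions in all right dihedral angles $\{x: x\cdot\nu_1\geq0,\ x\cdot\nu_2\geq 0\}$, where $\nu_1$ and $\nu_2$ are non-zero and orthogonal.
\end{theorem}

Condition \eqref{round} holds if $S$ is smooth and has positive curvature, because both sides are then comparable to $|v-w|^2$. For such norms we can also let the norm vary from point to point. Walls on a closed manifold may be disjoint, so we replace \eqref{nondeg} with
\begin{align}\label{nondeg2}
\min\left(1,\dist(x,W_I)\right)\leq C\max_{i\in I}\dist(x,W_i),
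\end{align}
where $\dist(x,\emptyset)=\infty$. A set will be called $\lambda$-convex if it contains all minimizing geodesics of length at most $\lambda$ with endpoints in the set.

\begin{theorem}\label{th:finsler}
For every closed smooth Finsler manifold and every $\lambda>0$ there is $K$ with the following property. In a billiard with $m$ walls which are $\lambda$-convex and satisfy \eqref{nondeg2}, a trajectory of length $L$ has at most
\begin{align*}
(1+CL)\,(KC^3)^m
\end{align*}
collisions.
\end{theorem}

The best earlier result in this direction known to us is due to Barinov and Ivanov \cite{BaI26}. They showed that in a normed space each trajectory of finite length has finitely many collisions, but gave no bound. Some hypothesis on the norm is needed for a bound: in $\ell_p^3$, for every $p\in(1,\infty)$ other than $2$, a single right dihedral angle contains trajectories with arbitrarily many collisions (Remark \ref{re:end}). Our bounds do not depend on the curvature of the walls. They cannot be made polynomial in $C$ and $m$, since there are Euclidean cones with $m$ almost orthogonal faces and $2^m-1$ collisions \cite{BuI21}.

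The proofs resemble the branching argument that Burdzy \cite{Bur21} devised for hard balls. A family of balls with minimal diameter $r$ and speed $1$ is split into non-interacting subfamilies before and after a time interval of length comparable to $r$. It is also split on every subinterval whose length is a small multiple of $r$. The unknown scale $r$ cancels, so the family has a bounded number of simpler ``offspring.'' In our setting the diameter corresponds to the distance to the intersection of the walls, and an offspring is a piece of the trajectory that misses a wall. The unit speed is useless for this purpose, because a trajectory may run almost parallel to a corner. We replace it with the oscillation of the velocity. The main work is to show that both time scales are governed by this oscillation, however small it is.

Section \ref{se:review} describes earlier work and the ideas taken from it. Section \ref{se:notation} fixes the model, and Section \ref{se:proof} contains the proofs.

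\section{Semi-dispersing billiards---historical review}\label{se:review}

Sinai \cite{Sin78} bounded the number of collisions in a Euclidean polyhedral angle. For curved convex walls, local finiteness of the number of collisions was proved by Vaserstein \cite{Vas79} and Galperin \cite{Gal81}. Uniform bounds were found by Burago, Ferleger and Kononenko \cite{BFK98}, locally on any Riemannian manifold and globally on simply connected manifolds of non-positive curvature. They glued copies of the manifold along the walls, so that a trajectory becomes a geodesic in an Alexandrov space of curvature bounded above. Burdzy \cite{Bur21} combined their estimate with a splitting theorem of Burdzy and Duarte \cite{BD20} to get the bound $n^{c(d)n}$ for $n$ identical balls in $\R^d$.

Billiards in normed spaces and on Finsler manifolds were studied by Gutkin and Tabachnikov \cite{GT02}. The obstacles to the gluing method in this setting are explained in \cite{BaI26}. A normed space has curvature bounded above in the sense of Alexandrov only if it is Euclidean. Busemann's weaker condition is very restrictive for Finsler metrics \cite{IL19} and is not preserved by gluing \cite{BuI13}. Barinov and Ivanov proved their finiteness theorem with a monotone quantity instead, the ``distance momentum,'' whose Euclidean version is the classical virial (see \cite{Vas79,Ill89,BD20}). The problem of a uniform bound was left open.

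We use no gluing. Apart from the distance momentum, we borrow from \cite{BFK98} the induction on the number of walls. Inequality \eqref{round} is known in the theory of quasiconformal maps as $\delta$-monotonicity. Steps 1 and 2 of the proof of Theorem \ref{th:norm} are versions, for the sphere, of regularity results of Kovalev and Maldonado \cite{KM05} and Kovalev \cite{Kov07}. We prove them in the form that we need.

\section{Assumptions and notation}\label{se:notation}

In $\R^d$, the symbols $|\cdot|$, $\dist$ and the dot product refer to the Euclidean structure. The norm $\|\cdot\|$ of Theorem \ref{th:norm} is convex and positively homogeneous, it is positive and $C^1$ away from $0$, and $S$ contains no segments. We have $P(v)\cdot v=\|v\|$ and $P(v)\cdot w\leq\|w\|$. The map $P$ is a homeomorphism of $S$ onto the boundary of the strictly convex body $B^*=\{\xi:\xi\cdot v\leq1\text{ for all }v\in S\}$. For $v,y\in S$ let
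\begin{align*}
D(v,y)=1-P(v)\cdot y.
\end{align*}
This number is positive unless $v=y$.

A smooth Finsler metric $F$ on a manifold $M$ is a family of such norms on the tangent spaces, $C^\infty$ off the zero section, such that $F^2$ has positive definite Hessian in each fibre. In this case $P(v)$ is the fibre derivative of $F$, the dot is the pairing of covectors with vectors, and $\dist$ refers to a fixed Riemannian metric.

Our billiards satisfy the following assumptions.

(A1) Each wall is the closure of an open set with $C^1$ boundary. The table is the closure of the complement of the walls.

(A2) A trajectory $\gamma$ is a path in the table whose velocity $v(t)$ has norm $1$. It is a geodesic between collision times, and these times are isolated. At a collision time $t$, the point $\gamma(t)$ lies on the boundary of a wall, and $P(v(t+))-P(v(t-))$ is a positive multiple of the outer normal covector of that wall. This is the usual variational law of reflection; see \cite{GT02,BaI26}. If several walls qualify, we assign one of them to the collision.

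(A3) The trajectory is defined on a compact interval whose endpoints are not collision times. This costs nothing, since we can exhaust any time interval by such intervals.

A closed subinterval $J$ will be called admissible if its endpoints are not collision times. Let $I(J)$ be the set of indices of the walls hit during $J$. In a normed space, $\osc J$ will denote the Euclidean diameter of $\{v(t-),v(t+):t\in J\}$, for any interval $J$, with $\osc\emptyset=0$.

We write $X\lesssim Y$ if $X\leq cY$, where $c$ depends only on the norm, or only on the manifold and $\lambda$.

\begin{remark}\label{re:reverse}
The path $t\mapsto\gamma(-t)$ is a trajectory for the opposite norm $\|-v\|$, or the opposite Finsler metric. Our hypotheses are invariant under this change.
\end{remark}

\begin{lemma}\label{le:BI}
(\cite[Lemma 3.4]{BaI26}) In a normed space, if $o\in W_{I(J)}$ then the function $t\mapsto P(v(t))\cdot(\gamma(t)-o)-t$ is non-decreasing on $J$.
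\end{lemma}

Indeed, this function is constant between collisions, and its jumps are non-negative by (A2) and convexity of the walls.

\section{Proofs of the main theorems}\label{se:proof}

\begin{proof}[Proof of Theorem \ref{th:norm}]
A right dihedral angle satisfies \eqref{nondeg} with $C=\sqrt2$, so (ii) implies (iii). In Steps 1--6 we assume (i) and prove (ii). In Step 7 we show that (iii) implies (i).

\medskip
\emph{Step 1}. For $y\in S$ and $s\geq0$ let
\begin{align*}
\varphi(y,s)=\max\{|P(w)-P(y)|: w\in S,\ |w-y|\leq s\},\qquad
\omega(y,s)=s\,\varphi(y,s).
\end{align*}
We will show that
\begin{align}\label{doubling}
\varphi(y,2s)\lesssim\varphi(y,s).
\end{align}
Since $P$ is continuous and injective on the compact set $S$, it is enough to consider small $s$. We will use the expansion
\begin{align}\label{taylor}
\|y+h\|=1+P(y)\cdot h+o(|h|),
\end{align}
which is uniform in $y\in S$. It gives $P(y)\cdot(w-y)=o(|w-y|)$ for $w\in S$.

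Let $\delta=\kappa/16$, and consider $w\in S$ with $s<|w-y|\leq(1+\delta^2)s$. Write $P(w)-P(y)=Rn$, where $R>0$ and $|n|=1$. Since $d\geq3$, there is a Euclidean unit vector $e$ orthogonal to $P(y)$ and to $w-y$. Choose its sign so that $e\cdot n\geq0$, and let
\begin{align*}
z_0=w+\delta s e-2\delta^2(w-y).
\end{align*}
Then
\begin{align*}
|z_0-y|^2\leq(1-\delta^2+\delta^4)s^2,\qquad |w-z_0|\geq\delta s,\qquad
n\cdot(w-z_0)\leq4\delta^2s\leq\frac\kappa4|w-z_0|.
\end{align*}
By \eqref{taylor}, $\|z_0\|=1+o(s)$, so the point $z=z_0/\|z_0\|\in S$ is within $o(s)$ of $z_0$. Hence, for small $s$, we have $|z-y|\leq s$ and $n\cdot(w-z)\leq(\kappa/2)|w-z|$. We apply \eqref{round} to $w$ and $z$ and divide by $|w-z|$ to obtain
\begin{align*}
\kappa\,(R-\varphi(y,s))\leq \kappa R/2+\varphi(y,s).
\end{align*}
Thus $\varphi(y,(1+\delta^2)s)\leq(4/\kappa)\varphi(y,s)$, and \eqref{doubling} follows by iteration.

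We record two consequences. There is $\theta\in(0,1)$, depending only on the norm, such that
\begin{align}\label{power}
\omega(y,s')\lesssim(s'/s)^{1/\theta}\,\omega(y,s),\qquad 0<s\leq s'.
\end{align}
Also, by the triangle inequality,
\begin{align}\label{shift}
\varphi(y',s)\leq2\varphi(y,2s)\lesssim\varphi(y,s)\qquad\text{if }|y'-y|\leq s.
\end{align}

\medskip
\emph{Step 2}. We claim that for $v,y\in S$,
\begin{align}\label{lower}
\omega(y,|v-y|)\lesssim D(v,y).
\end{align}
Let $s=|v-y|$. By compactness we may again assume that $s$ is small and positive. By \eqref{taylor}, the point $w_0=(v+y)/\|v+y\|$ is within $o(s)$ of $(v+y)/2$. Hence every $w\in S$ with $|w-w_0|\leq\kappa s/32$ satisfies $|v+y-2w|\leq\kappa s/8$ and $|w-v|\geq s/4$. We have $P(w)\cdot y\leq1$ and $(P(w)-P(v))\cdot w\geq0$, so by \eqref{round},
\begin{align*}
D(v,y)&\geq(P(w)-P(v))\cdot(y-w)\\
&=(P(w)-P(v))\cdot\big((w-v)+(v+y-2w)\big)\geq\frac{\kappa s}8\,|P(w)-P(v)|.
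\end{align*}
Therefore $s\,\varphi(w_0,\kappa s/32)\lesssim D(v,y)$. Now \eqref{doubling} and \eqref{shift} give \eqref{lower}.

\medskip
\emph{Step 3}. We will show that a trajectory which passes near the intersection of its walls soon becomes almost straight. Let $J$ be admissible with $I(J)\neq\emptyset$. Suppose that $b\in J$ and $\eps,\tau>0$ satisfy
\begin{align}\label{hyp}
\dist(\gamma(b),W_{I(J)})\leq\eps\tau,\qquad \osc(J\cap[b-\tau,b+\tau])\leq\eps.
\end{align}
We claim that for some $K_0\geq1$ depending only on the norm, and all $T\geq\tau$,
\begin{align}\label{straight}
\max\big(\osc(J\cap[b+T,\infty)),\ \osc(J\cap(-\infty,b-T])\big)\leq K_0\,\eps\,(\tau/T)^\theta.
\end{align}

By Remark \ref{re:reverse}, it suffices to treat the first interval. We may assume that $b=0$ and $T\in J$. All times in this step belong to $J$, and estimates for $v(t)$ apply to both one-sided limits. Let $o$ be a point of $W_{I(J)}$ nearest to $\gamma(0)$, and let
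\begin{align*}
Z=\gamma-o,\qquad r=\|Z\|,\qquad \mu=P(v)\cdot Z,\qquad G=r-\mu.
\end{align*}
When $r>0$, let $y=Z/r$, so that $G=rD(v,y)$. The function $r(t)-t$ is non-increasing. Hence, by Lemma \ref{le:BI}, $G$ is non-increasing, and for some $c_1$ depending on the norm,
\begin{align}\label{rlower}
r(t)\geq\mu(t)\geq t-c_1\eps\tau,\qquad t>0.
\end{align}
Let $T_1=\max(\tau,2c_1\eps\tau)$. Then $r(t)\geq t/2$ for $t\geq T_1$. If $T<T_1$ then $2c_1\eps>1$ and $\eps(\tau/T)^\theta\geq\eps(2c_1\eps)^{-\theta}\gtrsim1$, so the claim holds because $S$ is bounded. From now on let $T\geq T_1$.

Put $v_0=v(\tau-)$. By \eqref{hyp}, $Z(\tau)=\tau v_0+h$ with $|h|\leq2\eps\tau$. If $Z(\tau)\ne0$, it follows that $|y(\tau)-v_0|\lesssim\eps$. Since $(P(y(\tau))-P(v_0))\cdot v_0\leq0$, we obtain from \eqref{doubling} that
\begin{align}\label{initial}
G(\tau-)=(P(y(\tau))-P(v_0))\cdot Z(\tau)\leq|P(y(\tau))-P(v_0)|\,|h|\lesssim\tau\,\omega(v_0,\eps).
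\end{align}
If $Z(\tau)=0$ then $G(\tau-)=0$. In both cases, \eqref{lower} and monotonicity of $G$ show that $s(t)=|v(t)-y(t)|$ satisfies
\begin{align}\label{decay}
\omega(y(t),s(t))\lesssim(\tau/t)\,\omega(v_0,\eps),\qquad t\geq T_1.
\end{align}
Between collisions, $r'=P(y)\cdot v=1+P(y)\cdot(v-y)$ and $y'=(v-r'y)/r$, so
\begin{align}\label{drift}
|y'(t)|\lesssim s(t)/t,\qquad t\geq T_1.
\end{align}
Moreover, $|y(T_1)-v_0|\lesssim\eps$. We have shown this if $T_1=\tau$, and otherwise $\eps\gtrsim1$.

The two sides of \eqref{decay} have different base points, so we use a continuity argument. Let $A>1$ be large; the constants in this paragraph do not depend on $A$. At any time $t\geq T_1$ such that $|y(t)-v_0|\leq A\eps$, \eqref{shift} gives
\begin{align*}
\omega(v_0,\eps)\leq\eps\,\varphi(v_0,A\eps)\lesssim A^{-1}\omega(y(t),A\eps).
\end{align*}
So \eqref{decay} yields $\omega(y(t),s(t))\lesssim(\tau/(At))\,\omega(y(t),A\eps)$. For large $A$ this forces $s(t)<A\eps$, and then, by \eqref{power},
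\begin{align}\label{sbound}
s(t)\lesssim A^{1-\theta}\eps\,(\tau/t)^\theta.
\end{align}
We integrate \eqref{drift} and see that $|y(t)-v_0|\lesssim A^{1-\theta}\eps$ up to the first time when $|y(t)-v_0|$ reaches $A\eps$. Fix $A$, depending only on the norm, so large that there can be no such time.

Thus \eqref{sbound} holds for all $t\geq T_1$. Integrating \eqref{drift} from $T$, we get $|v(t)-y(T)|\lesssim\eps(\tau/T)^\theta$ for $t\geq T$. This proves \eqref{straight}.

\medskip
\emph{Step 4}. Suppose that $t_1<b<t_2$ and that $\gamma(t_1)$ and $\gamma(t_2)$ lie in the same wall $W_i$. Then
\begin{align}\label{chord}
\dist(\gamma(b),W_i)\leq K_0\,\min(b-t_1,t_2-b)\,\osc[t_1,t_2].
\end{align}
To see this, let $\alpha=(b-t_1)/(t_2-t_1)$. The point $(1-\alpha)\gamma(t_1)+\alpha\gamma(t_2)$ belongs to $W_i$. Its distance from $\gamma(b)$ is $(b-t_1)(t_2-b)/(t_2-t_1)$ times the distance between the averages of $v$ over $[t_1,b]$ and $[b,t_2]$.

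\medskip
\emph{Step 5}. In this step and the next one we use only \eqref{nondeg}, \eqref{straight} and \eqref{chord}. Let $J$ be admissible with $I(J)\neq\emptyset$. Call an admissible interval $J'\subset J$ full if $I(J')=I(J)$. Suppose that $t_0<t_1<\dots<t_N$ and all intervals $[t_{k-1},t_k]$ are full. We will show that
\begin{align}\label{offspring}
N\leq N_0:=4+2CK_0\,(4CK_0^3)^{1/\theta}.
\end{align}

We may assume that $N>4$. Let $\eps=\osc J>0$, and for $1\leq k\leq N-1$ let
\begin{align*}
\eps_k=\osc[t_{k-1},t_{k+1}],\qquad \ell_k=\min(t_k-t_{k-1},t_{k+1}-t_k).
\end{align*}
Each wall with index in $I(J)$ is hit in $[t_{k-1},t_k]$ and again in $[t_k,t_{k+1}]$. By \eqref{chord} and \eqref{nondeg},
\begin{align}\label{near}
\dist(\gamma(t_k),W_{I(J)})\leq CK_0\,\eps_k\ell_k.
\end{align}
We will use this estimate twice.

First, \eqref{hyp} holds with $b=t_k$, $\tau=\ell_k$, and $CK_0\eps_k$ in place of $\eps$. We take $T=\tau$ in \eqref{straight} and add the oscillations over the three parts of $J$ to obtain
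\begin{align}\label{every}
\eps\leq\eps_k+2CK_0^2\eps_k\leq3CK_0^2\,\eps_k,\qquad 1\leq k\leq N-1.
\end{align}
So any two adjacent full intervals account for a fixed fraction of the oscillation.

Second, choose $j$ so that $\ell_j$ is minimal. Then \eqref{hyp} holds with $b=t_j$ and $\tau=CK_0\ell_j$. Let $T=(4CK_0^3)^{1/\theta}\tau$. By \eqref{straight}, the oscillation is at most $\eps/(4CK_0^2)$ on each of the intervals $J\cap(-\infty,t_j-T]$ and $J\cap[t_j+T,\infty)$. In view of \eqref{every}, the first of these cannot contain $[t_0,t_2]$ and the second cannot contain $[t_{N-2},t_N]$. Hence
\begin{align*}
(N-4)\,\ell_j\leq t_{N-2}-t_2\leq2T=2CK_0\,(4CK_0^3)^{1/\theta}\,\ell_j.
\end{align*}
The scale $\ell_j$ cancels, and \eqref{offspring} follows.

\medskip
\emph{Step 6}. We now describe the branching. Read the collisions in $J$ in chronological order, and close a block as soon as it contains a collision with every wall indexed by $I(J)$. By Step 5, at most $N_0$ blocks are closed. Remove the last collision from each closed block. The remaining collisions lie in at most $N_0+1$ admissible intervals, one for each closed block and one for the unfinished block. These are the offspring of $J$. Each of them misses one of the walls hit during $J$.

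Let $n_k$ be the largest number of collisions in an admissible interval during which at most $k$ different walls are hit. Then $n_0=0$ and $n_k\leq(N_0+1)n_{k-1}+N_0$. Therefore
\begin{align}\label{final}
n_m\leq(N_0+1)^m-1\leq\left(KC^{1+1/\theta}\right)^m,
\end{align}
where $K$ depends only on $K_0$ and $\theta$. This proves (ii).

\medskip
\emph{Step 7}. We first show that a thin planar section of $B^*$ produces many collisions. Suppose that $\xi,\xi'\in\partial B^*$ and $\xi'-\xi=\nu_1+\nu_2$, where $\nu_1$ and $\nu_2$ are non-zero and orthogonal. Let $\zeta(\alpha,\beta)=\xi+\alpha\nu_1+\beta\nu_2$, and assume that
\begin{align}\label{thin}
\zeta(\alpha,\beta)\in B^*\ \text{ and }\ 0<\min(\alpha,\beta)<1
\quad\Longrightarrow\quad|\alpha-\beta|\leq\eta.
\end{align}
We claim that the angle $\{x\cdot\nu_1\geq0,\ x\cdot\nu_2\geq0\}$ contains a trajectory with at least $1/(2\eta)$ collisions.

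The points $\zeta(\alpha,\alpha)$, $0<\alpha<1$, are interior to $B^*$. Let $\alpha_0=1/2$. The line $\zeta(\,\cdot\,,\alpha_0)$ crosses $B^*$ along a chord from a point $\xi_0$ to $\xi_1=\zeta(\alpha_1,\alpha_0)$, where $\alpha_0<\alpha_1\leq\alpha_0+\eta$. If $\alpha_1<1$, the line $\zeta(\alpha_1,\,\cdot\,)$ crosses $B^*$ along a chord from $\xi_1$ to $\xi_2=\zeta(\alpha_1,\alpha_2)$, where $\alpha_1<\alpha_2\leq\alpha_1+\eta$. We can continue as long as $\alpha_k<1$, hence for at least $1/(2\eta)$ steps. The differences $\xi_k-\xi_{k-1}$ are positive multiples of $\nu_1$ and $\nu_2$, alternately. Define $v_k\in S$ by $P(v_k)=\xi_k$. Then
\begin{align*}
(\xi_k-\xi_{k-1})\cdot v_{k-1}<0<(\xi_k-\xi_{k-1})\cdot v_k.
\end{align*}
Thus a point that leaves the face with normal $\xi_k-\xi_{k-1}$ with velocity $v_k$, away from the edge, hits the other face away from the edge. There it acquires the velocity $v_{k+1}$, in accordance with (A2). This proves the claim.

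Now suppose that (i) fails. For distinct $v,w\in S$ let $\xi=P(v)$ and $\xi'=P(w)$. Let $f$ be the vector of length $|\xi'-\xi|$ in the direction of $v/|v|-w/|w|$. Radial projection between $S$ and the Euclidean sphere is bi-Lipschitz, so
\begin{align*}
\min(f\cdot v,\,-f\cdot w)\gtrsim|\xi-\xi'|\,|v-w|.
\end{align*}
On the other hand, $D(v,w)+D(w,v)=(\xi-\xi')\cdot(v-w)$. Hence for any $\delta\in(0,1/2)$ we can choose $v$ and $w$ so that
\begin{align*}
D(w,v)\leq\delta\,f\cdot v,\qquad D(v,w)\leq-\delta\,f\cdot w.
\end{align*}
Let $\nu_1=(\xi'-\xi+f)/2$ and $\nu_2=(\xi'-\xi-f)/2$. These vectors are orthogonal. They are non-zero because $|(\xi'-\xi)\cdot v|=D(w,v)<f\cdot v$. If $\zeta=\zeta(\alpha,\beta)\in B^*$ then $\zeta\cdot v\leq1$ and $\zeta\cdot w\leq1$, that is,
\begin{align*}
(\alpha-\beta)\,f\cdot v\leq(\alpha+\beta)D(w,v),\qquad
(\alpha-\beta)\,f\cdot w\leq(2-\alpha-\beta)D(v,w).
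\end{align*}
If $\alpha>\beta$ and $\beta\in(0,1)$, the first inequality gives $\alpha-\beta\leq\delta(\alpha-\beta)+2\delta$, so $\alpha-\beta\leq4\delta$. If $\beta>\alpha>0$, the second one gives $\beta-\alpha\leq2\delta$. So \eqref{thin} holds with $\eta=4\delta$. Since $\delta$ is arbitrarily small, (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finsler}]
\emph{Step 1}. Let $\rho\in(0,1)$ be a small constant depending on the manifold and $\lambda$. A trajectory of length $L$ can be cut into at most $1+2CL/\rho$ admissible pieces of length at most $\rho/C$. So it suffices to prove the bound $(KC^3)^m$ for one such piece, parametrized by an interval containing $0$.

Every wall hit by this piece is within $O(\rho/C)$ of all its points. Hence, for small $\rho$ and non-empty $I=I(J)$, \eqref{nondeg2} implies that \eqref{nondeg} holds at all points of $\gamma$, and $\dist(\gamma(t),W_I)\lesssim\rho$. All points considered below therefore lie in one chart of a fixed finite atlas, and we use its coordinates. Any two of them are joined, in either order, by a unique minimizing geodesic, which is shorter than $\lambda$.

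Let $\Phi_t$ be the geodesic flow on the unit tangent bundle $SM$. We give $SM$ the distance induced by a fixed smooth embedding in a Euclidean space. The function
\begin{align*}
g(t)=\Phi_{-t}(\gamma(t),v(t))
\end{align*}
is constant between collisions and jumps at every collision. Redefine $\osc J$ as the diameter of $\{g(t-),g(t+):t\in J\}$. The maps $\Phi_t$, $|t|\leq 2$, are uniformly bi-Lipschitz, so moving the origin of time along the piece, or reversing time, changes oscillations by a bounded factor. We will prove \eqref{chord}, and \eqref{straight} with $\theta=1/2$. The theorem will then follow from Steps 5 and 6 of the previous proof; see \eqref{final}.

For a unit vector $u$ at $o$ and small $r\geq0$ we have
\begin{align}\label{polar}
\Phi_r(o,u)=\big(o+r\,q(o,u,r),\ y(o,u,r)\big),
\end{align}
where $q$ and $y$ are smooth and equal to $u$ at $r=0$. Regard $rq$ and $ry$ as functions of $X=ru$. Since $dr=P(u)$ and $r\,du=\mathrm{id}-u\otimes P(u)$, their differentials in $X$ are smooth functions of $(o,u,r)$, equal to the identity at $r=0$. In particular we recover the standard fact that $(o,X)\mapsto(o,\exp_oX)$ is a $C^1$ diffeomorphism near the zero section (see \cite[Ch.~5]{BCS00}). Let $E(o,x)$ and $Z(o,x)$ be the initial and terminal velocities of the minimizing geodesic from $o$ to $x$, parametrized by $[0,1]$. Thus $E=ru$ and $Z=ry$, where $r$ is the Finsler distance from $o$ to $x$. Both $E$ and $Z$ are Lipschitz in $(o,x)$.

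Let $\sigma$ be the geodesic with $\sigma(b)=\gamma(b)$ and $\sigma'(b)=v(b+)$. If the oscillation between times $b$ and $t$ is at most $\eps$ then
\begin{align}\label{shadow}
|v(t\pm)-\sigma'(t)|\lesssim\eps,\qquad|\gamma(t)-\sigma(t)|\lesssim\eps\,|t-b|.
\end{align}
The first estimate holds by the definition of $g$, and the second follows by integration.

To prove \eqref{chord}, let $\eps=\osc[t_1,t_2]$ and $\alpha=(b-t_1)/(t_2-t_1)$. The point $\exp_{x_1}(\alpha E(x_1,x_2))$ lies in $W_i$ if $x_k=\gamma(t_k)$, and it equals $\gamma(b)$ if $x_k=\sigma(t_k)$. By \eqref{shadow},
\begin{align*}
\dist(\gamma(b),W_i)\lesssim\eps(b-t_1)+\alpha\eps(t_2-b)\leq2\eps(b-t_1).
\end{align*}
Time reversal gives the same bound with $t_2-b$ in place of $b-t_1$.

\medskip
\emph{Step 2}. We need a substitute for Lemma \ref{le:BI}. Fix $o$. For a unit vector $v$ at $x\neq o$ let
\begin{align*}
\mu=P(v)\cdot Z(o,x),\qquad G=r-\mu=rD(v,y).
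\end{align*}
Both $D(v,y)$ and $D(y,v)$ are now comparable to $|v-y|^2$. A prime will denote the derivative along the geodesic flow. The first variation formula gives $r'=P(y)\cdot v=1-D(y,v)$. We claim that
\begin{align}\label{error}
|\mu'-1|\lesssim r\,|v-y|^2.
\end{align}

By the Euler--Lagrange equation,
\begin{align*}
\mu'=\partial_xF(x,v)\cdot Z+P(v)\cdot(d_xZ)v.
\end{align*}
By the discussion following \eqref{polar}, $d_xZ$ is a smooth function of $(o,u,r)$ up to $r=0$, where it is the identity. So $(\mu'-1)/r$ is a smooth function of $(o,u,r,v)$ on a compact manifold with boundary. For $r>0$, the function $G$ is smooth and non-negative, and it vanishes on the set $\{v=y\}$, which is locally invariant under the flow. Hence, for small $t$, the function $G\circ\Phi_t$ vanishes on this set together with its first derivatives. Differentiating in $t$, we see that the same is true of $G'$. It is also true of $D(y,v)$, and therefore of $\mu'-1=-D(y,v)-G'$. Taylor's formula in $v$, applied to $(\mu'-1)/r$, yields \eqref{error}.

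For small $\rho$, \eqref{error} implies that $\mu'\geq1/2$ and $G'\leq0$. Now let $o\in W_{I(J)}$ and evaluate $\mu$ and $G$ along $\gamma$. They extend continuously by $0$ to the finitely many times when $\gamma(t)=o$. At a collision in $J$, the geodesic from $o$ to $\gamma(t)$ lies in the wall that is hit, so the outer normal covector is non-negative on $Z$. By (A2), the jump of $\mu$ is non-negative. We conclude that $\mu(t)-t/2$ is non-decreasing and $G$ is non-increasing on $J$.

\medskip
\emph{Step 3}. Assume \eqref{hyp} with $b=0$, let $T\in J$, $T\geq\tau$, and let $o$ be a point of $W_{I(J)}$ nearest to $\gamma(0)$. In place of \eqref{rlower} we have $r(t)\geq t/2-c_1\eps\tau$. If $T<4c_1\eps\tau$ then $\eps\gtrsim 1$ and $\eps(\tau/T)^{1/2}\gtrsim1$, and there is nothing to prove. So we may assume that $r(t)\geq t/4$ for $t\geq T$.

We have $Z(\sigma(0),\sigma(\tau))=\tau\sigma'(\tau)$. Since $Z$ is Lipschitz, \eqref{hyp} and \eqref{shadow} give $|Z(o,\gamma(\tau))-\tau v(\tau-)|\lesssim\eps\tau$. The map $P$ is Lipschitz on unit spheres, so the computation \eqref{initial}, carried out in the tangent space at $\gamma(\tau)$, shows that $G(\tau-)\lesssim\eps^2\tau$. By Step 2,
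\begin{align}\label{fdecay}
|v(t)-y(t)|\lesssim\eps\,(\tau/t)^{1/2},\qquad t\in J,\ t\geq T.
\end{align}

Let $u(t)=E(o,\gamma(t))/r(t)$, so that $(\gamma(t),y(t))=\Phi_{r(t)}(o,u(t))$. The differential of $x\mapsto E(o,x)/r$ is $O(1/r)$, and it vanishes on the radial vector $y$. Also, $1-r'=D(y,v)\lesssim|v-y|$ and $t\leq1$. Hence
\begin{align*}
|u'(t)|+|(r(t)-t)'|\lesssim|v(t)-y(t)|/t.
\end{align*}
By \eqref{fdecay}, the point $\Phi_{r(t)-t}(o,u(t))$ moves by $O(\eps(\tau/T)^{1/2})$ during $J\cap[T,\infty)$. Its distance from $g(t\pm)$ obeys the same bound, again by \eqref{fdecay}. Together with Remark \ref{re:reverse}, this proves \eqref{straight} with $\theta=1/2$.
\end{proof}

\begin{remark}\label{re:end}
(i) Consider $\ell_p^3$ with $1<p<\infty$, $p\neq2$, and let $p'$ be the dual exponent. For small $h>0$, cut $B^*$ with the plane through $(2^{-1/p'}-h,\,2^{-1/p'}-h,\,0)$ parallel to $(1,-1,0)$ and $(0,0,1)$. The section is symmetric about the axes with these two directions, and its semi-axes are comparable to $h^{1/2}$ and $h^{1/p'}$. Let $\xi$ and $\xi'$ be the ends of the longer axis, and let $\nu_1$ and $\nu_2$ be parallel to the plane and make angles $\pm\pi/4$ with $\xi'-\xi$. Then \eqref{thin} holds with $\eta\lesssim h^{|1/2-1/p'|}$. The dihedral angle does not depend on $h$, so the number of collisions in this one angle is unbounded. By scaling, it is unbounded in every neighborhood of a point of the edge.

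(ii) Theorem \ref{th:norm} applies to $n\geq3$ hard balls of radius $1$ whose kinetic energy $H$ is any smooth function of the momenta $\xi_1,\dots,\xi_n$ with positive definite Hessian and minimum at $0$. An example is the relativistic energy $\sum_j(1+|\xi_j|^2)^{1/2}$. The velocity is $\nabla H$, and colliding balls receive opposite impulses along the line of centers which conserve $H$. Up to a time change, the motion with energy $H_0>H(0)$ is a billiard for the norm with $B^*=\{H\leq H_0\}$ and walls $\{|x_j-x_k|\leq2\}$. This norm satisfies \eqref{round} because $\partial B^*$ has positive curvature. To check \eqref{nondeg}, view $I$ as a graph on the balls and let $\delta=\max_{i\in I}\dist(x,W_i)$. Every edge has length at most $2(1+\delta)$. Shrinking each component towards one of its vertices by the factor $1/(1+\delta)$ gives a point of $W_I$ and moves each center by at most $2n\delta$. So we can take $C=2n^{3/2}$. The total number of collisions is therefore bounded uniformly over all initial conditions with a given energy.

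(iii) The assumption $d\geq3$ is used only in Step 1 of the proof of Theorem \ref{th:norm}. We make no claim about planar norms that are merely $C^1$ and strictly convex. Theorem \ref{th:finsler} has no restriction on the dimension.
\end{remark}

\end{document}
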